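\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\id}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp conditions for the diffusive limit]{Sharp conditions for the diffusive limit of linear Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For linear Boltzmann equations with detailed balance, a finite diffusion coefficient is enough for the strong convergence of the density to the heat flow, but not for the convergence of the current. For data of finite entropy we find conditions for the latter that are necessary for every scattering kernel, and sufficient when the chain of the collisions is uniformly ergodic. This settles the case of the unpinned phonon Boltzmann equation, left open by Basile, Benedetto and Bertini.
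\end{abstract}

\maketitle

\section{Introduction}

A particle that flies freely and is scattered by a background in equilibrium is described, at the kinetic level, by a linear Boltzmann equation. On large scales its density is expected to solve the heat equation, and its current to obey Fick's law. The diffusion approximation goes back to \cite{LK,BLP,BSS}. Degenerate scattering and heavy tailed equilibria are treated in \cite{BBGS,BM}, and explicit rates for BGK and Fokker--Planck models are given in \cite{CMT}. For the density alone, the problem is a central limit theorem for a reversible Markov process. That theorem holds when the asymptotic variance is finite \cite{KV,DFGW}. For chains in discrete time, Brown, Rosenthal and Zhou \cite{BRZ} have recently proved the converse, and have shown that the normalized sums are otherwise not tight.

Basile, Benedetto and Bertini \cite{BBB} used a gradient flow formulation to obtain the convergence of both the density and the current, for initial data controlled only by their entropy. They consider the equation
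\begin{equation}\label{BE}
\partial_t f^\ve+\frac1\ve\, b(v)\cdot\nabla_x f^\ve=\frac1{\ve^2}\,\mc L f^\ve,
\qquad
\mc L g(v)=\int\!\pi(\de v')\,\sigma(v,v')\big[g(v')-g(v)\big],
\end{equation}
where $x\in\bb T^d$, $\pi$ is a probability on the velocities and $\sigma$ is symmetric. Set
\[
\lambda(v)=\int\!\pi(\de v')\,\sigma(v,v'),\qquad \rho^\ve=\pi(f^\ve),\qquad j^\ve=\ve^{-1}\pi(bf^\ve).
\]
By \cite[Theorem 3.3]{BBB}, for well prepared data $(\rho^\ve,j^\ve)$ converges weakly to $(\rho,-D\nabla\rho)$, where $\rho$ solves the heat equation with coefficient $D=\pi(b\otimes(-\mc L)^{-1}b)$. The hypotheses are that $\lambda$, $|b|$ and $|b|^2/\lambda$ have all exponential moments, that the chain of the collisions has a spectral gap, and that either this chain is uniformly ergodic or $(-\mc L)^{-1}b$ is bounded. They exclude the unpinned phonon Boltzmann equation in dimension $d\ge3$, although $D$ is finite there. In \cite[Section 4.3]{BBB} it is asked whether the method or the result fails in that case.

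In this paper we determine which hypotheses are really needed. For any irreducible kernel with $\lambda,b\in L^1(\pi)$, and for uniformly integrable data, we show that $f^\ve(t)$ converges strongly in $L^1$ at positive times. The limit is a heat flow exactly when $D$ is finite. In that case the current also converges strongly, provided the data have bounded entropy and bounded velocity marginals (Theorem~\ref{t:dens}). The weak convergence of the density for a fixed datum is a consequence of \cite{KV,DFGW}, and the necessity of $D<\infty$ is a continuous time counterpart of \cite{BRZ}. What this first theorem adds is the strong convergence and the statement on the current.

Our main result, Theorem~\ref{t:main}, concerns the current for general data of finite entropy. For every kernel, the conclusion of \cite[Theorem 3.3]{BBB} forces
\begin{equation}\label{N}
\pi\Big(\frac{|b|^2}{\lambda}\Big)<\infty
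\qquad\text{and}\qquad
\sup_{z>0}\int_{\{\lambda\le z\}}\!\de\pi\; e^{\gamma|b|/\sqrt z}<\infty\quad\text{for some }\gamma>0.
\end{equation}
If the chain of the collisions is uniformly ergodic, then \eqref{N} is also sufficient, and the current converges in $L^1$. Both conditions in \eqref{N} hold if $|b|/\sqrt\lambda$ has a single exponential moment. If the chain has only a spectral gap, one exponential moment of $|b|^2/\lambda$ is sufficient, and the power $2$ cannot be lowered. We do not have an explicit criterion that covers all kernels. We show, however, that such a criterion cannot depend on $(\pi,b,\lambda)$ alone, and that it is not enough to test spatially homogeneous data.

For unpinned phonons in $d\ge 3$ it is the result that fails, but only for the current. The density converges for every integrable datum. Fick's law holds for all data in $L^p$ if and only if $p\ge d/(d-1)$.

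\section{Linear Boltzmann equations}

The velocity space $\mc V$ is Polish, $\pi$ is a Borel probability on it, and $m=\de x\,\pi(\de v)$ on $\bb T^d\times\mc V$. We fix $T>0$, and limits in $\ve$ are taken along an arbitrary vanishing sequence in $(0,1]$. We write $\|\cdot\|_p$ for the norm of $L^p(m)$ and $\|\cdot\|$ for that of $L^1((0,T)\times\bb T^d)$. Constants $C$ do not depend on $\ve$. The following hypotheses are always in force.

\begin{assumption}\label{a:1}$\phantom{i}$
\begin{itemize}
\item[(i)] The kernel $\sigma\colon\mc V\times\mc V\to[0,\infty)$ is Borel and symmetric, $\pi(\lambda)<\infty$, and $\pi(\lambda=0)=0$.
\item[(ii)] It is irreducible: if $\sigma=0$ a.e.\ on $A\times A^c$ then $\pi(A)\in\{0,1\}$.
\item[(iii)] The drift $b\in L^1(\pi;\bb R^d)$ is centered and has linearly independent components.
\end{itemize}
\end{assumption}

The linear independence amounts to the positivity of $D$, which is also required in the formulation of the heat equation in \cite{BBB}. We set
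\[
\nu=\tfrac12\sigma(v,v')\pi(\de v)\pi(\de v'),\qquad \delta h(v,v')=h(v')-h(v),\qquad \mc D(h)=\nu\big((\delta h)^2\big),
\]
so that $-\pi(h\mc Lg)=\nu(\delta h\,\delta g)$ for bounded $g,h$. For $r\ge0$ of mass $\mu=m(r)$ let
\[
\Ent(r)=m\big(r\log (r/\mu)\big),\qquad \mc N(r)=\mu+\Ent(r).
\]
Both are homogeneous of degree one. On probability densities $\Ent$ is the entropy $\mc H(f)=m(f\log f)$. We will often use the entropy inequality
\begin{equation}\label{ei}
m(\psi r)\le\Ent(r)+\mu\log m(e^\psi).
\end{equation}

\subsection*{Solutions}
Write $\mc L=G-\lambda$ and $U_tg(x,v)=e^{-t\lambda(v)/\ve^2}g(x-tb(v)/\ve,v)$. For $0\le f_0\in L^1(m)$ the solution $f(t)=S_tf_0$ of \eqref{BE} is the sum of the series obtained by iterating
\begin{equation}\label{duh}
f(t)=U_tf_0+\ve^{-2}\int_0^t\!\de s\;U_{t-s}\,Gf(s).
\end{equation}
It is the density at time $t$ of a particle that moves with speed $b/\ve$ and whose velocity jumps with rates $\ve^{-2}\sigma(v,v')\pi(\de v')$. The dependence of $U$ and $S$ on $\ve$ is not displayed. The next lemma is proved in Appendix~\ref{app}, where we also check that this is the solution considered in \cite{BBB}.

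\begin{lemma}\label{l:sol}
The operator $S_t$ is positive and preserves the mass and the constants, and $\Ent(S_tr)\le \Ent(r)$. The velocity marginal $\int\!\de x\,S_tr$ evolves by $P_{t/\ve^2}$, where $P_t$ is the symmetric Markov semigroup generated by $\mc L$. If $f_0\ge0$ is bounded, then $f$ solves \eqref{BE} weakly, with test functions smooth in $(t,x)$ and bounded in $v$, and
\begin{align}
\label{en}
&\|f(t)\|_2^2+\frac2{\ve^2}\int_s^t\!\de u\!\int\!\de x\,\mc D(f)=\|f(s)\|_2^2,\qquad 0\le s\le t,\\
\label{ent}
&\frac4{\ve^2}\int_0^T\!\de t\!\int\!\de x\,\mc D\big(\sqrt f\big)\le\Ent(f_0).
\end{align}
\end{lemma}

For a function $u(t,x,v)$ we set $J[u]=\ve^{-1}\pi(bu)$, so that $j^\ve=J[Sf_0^\ve]$.

\subsection*{Diffusion coefficient}
As in \cite{KV}, for $a\in\bb R^d$ let
\[
Q(a)=\sup_{h\in L^\infty(\pi)}\big\{2\pi(h\,a\cdot b)-\mc D(h)\big\}\in[0,\infty].
\]
Let $\mc G$ be the closure in $L^2(\nu)$ of $\{\delta h\colon h\in L^\infty(\pi)\}$. If $Q(a)<\infty$, the Riesz theorem gives $F_a\in\mc G$ such that
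\begin{equation}\label{F}
\pi(h\,a\cdot b)=\nu(F_a\,\delta h)\quad\text{for all }h\in L^\infty(\pi),\qquad Q(a)=\nu(F_a^2).
\end{equation}
We say that \emph{$D$ is finite} if $Q(a)<\infty$ for all $a$. Then $F_a=a\cdot F$ and $Q(a)=a\cdot Da$ with $D=\nu(F\otimes F)$. If $b=-\mc L\xi$ with $\pi(\lambda|\xi|^2)<\infty$, then $F=\delta\xi$ and $D=\pi(b\otimes\xi)$, as in \cite{BBB}. Since $\mc D(h)\le2\pi(\lambda h^2)$,
\begin{equation}\label{low}
\pi\big((a\cdot b)^2/\lambda\big)\le 2Q(a).
\end{equation}
By Assumption~\ref{a:1}(iii) there is a bounded centered $\mathbf h\colon\mc V\to\bb R^d$ such that $\pi(\mathbf h\otimes b)$ is the identity matrix. Testing with multiples of $a\cdot\mathbf h$ gives $Q(a)\ge c|a|^2$ for some $c>0$.

We call $0\le W\in L^1(\pi)$ a \emph{weight} if
\begin{equation}\label{W}
|\pi(bg)|^2\le\mc D(\sqrt g)\,\pi(Wg)\qquad\text{for all bounded }g\ge0.
\end{equation}
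If $D$ is finite, then
\begin{equation}\label{WF}
W(v)=2\int\!\pi(\de v')\,\sigma(v,v')\,|F(v,v')|^2
\end{equation}
is a weight. Indeed $\pi(bg)=\nu(F\delta g)$, and it suffices to apply the Cauchy--Schwarz inequality to $\delta g=\delta\sqrt g\,\big(\sqrt{g(v)}+\sqrt{g(v')}\big)$, using the symmetry of $|F|$.

\section{Diffusive limit}

Let $\Lambda$ be the dual lattice of $\bb T^d$, with Fourier modes $e^{ik\cdot x}$, $k\in\Lambda$. Given $\rho_0\in L^1(\bb T^d)$, define $\rho(t)$ for $t>0$ by
\begin{equation}\label{lim}
\hat\rho(t,k)=e^{-tQ(k)}\hat\rho_0(k),\qquad e^{-\infty}=0.
\end{equation}
When $D$ is finite, this is the solution of $\partial_t\rho=\nabla\cdot D\nabla\rho$. We denote by $\mc P(\bb T^d)$ the probabilities on $\bb T^d$ with the weak topology.

\begin{theorem}\label{t:dens}
Let $\{f_0^\ve\}$ be uniformly integrable probability densities such that $\rho_0^\ve\to\rho_0$ in $\mc P(\bb T^d)$.
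\begin{itemize}
\item[(i)] For each $\tau\in(0,T)$, $\sup_{t\in[\tau,T]}\|f^\ve(t)-\rho(t)\|_1\to0$.
\item[(ii)] If $D$ is finite, then $\rho^\ve\to\rho$ in $C([0,T];\mc P(\bb T^d))$. If it is not, there is a smooth datum, independent of $v$ and $\ve$, for which no subsequence of $\{\rho^\ve\}$ converges in this space.
\item[(iii)] If $D$ is finite, $\sup_\ve\mc H(f_0^\ve)<\infty$, and the marginals $\int\!\de x\,f_0^\ve$ are uniformly bounded, then $\|j^\ve+D\nabla\rho\|\to0$.
\end{itemize}
\end{theorem}

In particular, for well prepared data in local equilibrium, $f_0^\ve=\rho_0^\ve(x)$, the conclusion of \cite[Theorem 3.3]{BBB} holds if and only if $D$ is finite.

We first treat bounded data, one Fourier mode at a time, and then remove the bound by truncation. The spectral gap is replaced by a weak Poincar\'e inequality in the sense of \cite{RW}, which always holds in our setting.

\begin{lemma}\label{l:wp}
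For each $\kappa>0$ there is $C_\kappa$ such that, for all bounded $h$,
\[
\Var_\pi(h)\le C_\kappa\mc D(h)+\kappa\|h\|_\infty^2.
\]
\end{lemma}

\begin{proof}
Otherwise there are $h_n$ with $|h_n|\le1$, $\Var_\pi(h_n)>\kappa$ and $\mc D(h_n)\to0$. Along a subsequence $h_n\to h$ weakly* in $L^\infty(\pi)$. Then $\delta h_n\to\delta h$ weakly in $L^2(\nu)$, so $\delta h=0$, and by irreducibility $h$ is a constant $c$. As $\sigma(v,\cdot)\in L^1(\pi)$, we have $Gh_n\to c\lambda$ a.e., and also in $L^1(\pi)$ because $|Gh_n|\le\lambda$. Moreover $\pi(|Gh_n-\lambda h_n|)\le2\nu(|\delta h_n|)\to0$. Hence $\pi(\lambda|h_n-c|)\to0$. Since $\lambda>0$ a.e., $\Var_\pi(h_n)\to0$, a contradiction.
\end{proof}

In the next three lemmas we assume that $0\le f_0^\ve\le M$, with no normalization, and that $\rho^\ve_0\to\rho_0$ weakly* in $L^\infty(\bb T^d)$. Constants may depend on $M$. Set $\tilde f^\ve=f^\ve-\rho^\ve$ and $Z^\ve=\ve^{-1}\delta f^\ve$. By \eqref{en}, $Z^\ve$ is bounded in $L^2(\de t\de x\de\nu)$, and Lemma~\ref{l:wp} gives $\tilde f^\ve\to0$ in $L^2(\de t\de m)$. As $|\tilde f^\ve|\le M$, it follows that
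\begin{equation}\label{loc}
\pi(\psi\tilde f^\ve)\to0\quad\text{in }L^2((0,T)\times\bb T^d)\quad\text{for each }\psi\in L^1(\pi).
\end{equation}
Let $c_k$, $g_k$, $\tilde g_k$, $Z_k$ be the Fourier coefficients of $\rho^\ve$, $f^\ve$, $\tilde f^\ve$, $Z^\ve$. For bounded $h$, equation \eqref{BE} gives
\begin{equation}\label{mode}
\ve\frac{\de}{\de t}\pi(hg_k)+i\,\pi(h\,k\cdot b)\,c_k+i\,\pi(h\,k\cdot b\,\tilde g_k)=-\nu(\delta h\,Z_k).
\end{equation}

\begin{lemma}\label{l:fin}
If $Q(k)<\infty$, then $c_k\to\hat\rho(\cdot,k)$ uniformly on $[0,T]$. If $D$ is finite, then $j^\ve\to-D\nabla\rho$ weakly in $L^2((0,T)\times\bb T^d)$.
\end{lemma}

\begin{proof}
By \eqref{mode} with $h=1$ and by \eqref{F},
\[
\dot c_k=-i\ve^{-1}\pi(k\cdot b\,g_k)=-i\nu(F_kZ_k),
\]
which is bounded in $L^2(0,T)$. Along a subsequence, $c_k\to c$ uniformly and $Z_k\to Z$ weakly in $L^2(0,T;\mc G+i\mc G)$. By \eqref{loc} we can pass to the limit in \eqref{mode} in the sense of distributions. We find $\nu(\delta h\,[Z+icF_k])=0$ for all bounded $h$, so that $Z=-icF_k$. Hence $\dot c=-Q(k)c$ and $c(0)=\hat\rho_0(k)$, which identifies the limit. If $D$ is finite, then $j^\ve=\nu(FZ^\ve)$ is bounded in $L^2$, and its $k$-th coefficient converges weakly to $-iDk\,\hat\rho(\cdot,k)$.
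\end{proof}

The other modes are controlled by a multiplier of the kind used in hypocoercivity \cite{DMS}.

\begin{lemma}\label{l:high}
If $Q(k)=\infty$, then $c_k\to0$ in $L^2(0,T)$. Moreover, for $N\ge1$,
\[
\varlimsup_{\ve\to0}\sum_{|k|\ge N}\int_0^T\!\de t\,|c_k|^2\le \frac CN.
\]
\end{lemma}

\begin{proof}
Let $k\ne0$, and let $h$ be real and bounded, with $\pi(h)=0$ and $\pi(h\,k\cdot b)=|k|$. Set $q=\pi(hg_k)=\pi(h\tilde g_k)$. Multiply \eqref{mode} by $\bar c_k/|k|$, integrate by parts in time, and use $\ve\dot c_k=-i\pi(k\cdot b\,\tilde g_k)$. This gives
\begin{equation}\label{mult}
\begin{split}
\int_0^T\!\de t\,|c_k|^2\le{}&\frac{\ve}{|k|}\Big|\big[q\bar c_k\big]_0^T\Big|
+\int_0^T\!\de t\,\Big(|q|\,|\pi(b\tilde g_k)|+|c_k|\,|\pi(hb\tilde g_k)|\Big)\\
&+\frac{\mc D(h)^{1/2}}{|k|}\int_0^T\!\de t\,|c_k|\,\nu(|Z_k|^2)^{1/2}.
\end{split}
\end{equation}
For fixed $k$ and $h$ the first line on the right vanishes as $\ve\to0$, by \eqref{loc}. If $Q(k)=\infty$ we can choose $h$ with $\mc D(h)$ arbitrarily small, and the first statement follows.

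For the second, take $h=k\cdot\mathbf h/|k|$. Then $\mc D(h)\le C$, $|q|\le|\pi(\mathbf h\tilde g_k)|$, and $|\pi(hb\tilde g_k)|\le|\pi(\mathbf h\otimes b\,\tilde g_k)|$. Sum \eqref{mult} over $|k|\ge N$ and use the Cauchy--Schwarz inequality and Parseval's identity. By \eqref{loc} the first line contributes $o(1)$, while the second contributes at most $C/N$.
\end{proof}

\begin{lemma}\label{l:bdd}
For each $\tau\in(0,T)$, $\sup_{t\in[\tau,T]}\|f^\ve(t)-\rho(t)\|_2\to0$. If $D$ is finite, then $\|j^\ve+D\nabla\rho\|\to0$.
\end{lemma}

\begin{proof}
By the two previous lemmas and $\tilde f^\ve\to0$, we have $f^\ve\to\rho$ in $L^2(\de t\de m)$ on every bounded time interval. The functions $t\mapsto\|f^\ve(t)\|_2$ are nonincreasing, and they converge in measure to $\|\rho(t)\|_2$, which is continuous on $(0,\infty)$. Hence they converge uniformly on $[\tau,T]$. By Lemma~\ref{l:fin} and $Q(k)\ge c|k|^2$, also $m(f^\ve(t)\rho(t))\to\|\rho(t)\|_2^2$ uniformly on $[\tau,T]$. Expanding the square proves the first statement.

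If $D$ is finite, Bessel's inequality gives $j^\ve\cdot D^{-1}j^\ve\le\nu((Z^\ve)^2)$. By \eqref{en},
\[
\varlimsup_{\ve\to0}\int_\tau^T\!\de t\!\int\!\de x\;j^\ve\cdot D^{-1}j^\ve\le\frac{\|\rho(\tau)\|_2^2-\|\rho(T)\|_2^2}2=\int_\tau^T\!\de t\!\int\!\de x\;\nabla\rho\cdot D\nabla\rho .
\]
Thus the weak convergence in Lemma~\ref{l:fin} is strong in $L^2((\tau,T)\times\bb T^d)$. By the $L^2$ bound, the interval $(0,\tau)$ contributes at most $C\sqrt\tau$ to $\|j^\ve+D\nabla\rho\|$.
\end{proof}

As in \cite{BBB}, the current of unbounded data is estimated by the entropy dissipation.

\begin{lemma}\label{l:cur}
Let $W$ be a weight, and let $r\ge0$ be such that $\Ent(r)<\infty$ and $\int_0^T\!\de t\,m(|b|S_tr)<\infty$. Then
\[
\|J[Sr]\|^2\le\frac14\Ent(r)\int_0^T\!\de t\;m(W S_tr).
\]
\end{lemma}

\begin{proof}
For bounded $r$, combine \eqref{W}, the Cauchy--Schwarz inequality and \eqref{ent}. In general, apply this to $r\wedge n$ and let $n\to\infty$.
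\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dens}]
Write $f_0^\ve=f_0^\ve\wedge M+r^\ve_M$. By uniform integrability, $\mu_M:=\varlimsup_\ve m(r^\ve_M)$ vanishes as $M\to\infty$. Every subsequence has a further one along which $\pi(f_0^\ve\wedge M)$ converges weakly* to some $\rho_0^M$. We have $\rho_0^M\le\rho_0$ and $\|\rho_0-\rho_0^M\|_1\le\mu_M$. The map $\rho_0\mapsto\rho(t)$ in \eqref{lim} is bounded in $L^1$, uniformly for $t\ge\tau$, and $\|S_tr^\ve_M\|_1=m(r^\ve_M)$. Therefore (i) follows from Lemma~\ref{l:bdd}.

If $D$ is finite, Lemma~\ref{l:fin} gives in the same way the uniform convergence on $[0,T]$ of each Fourier coefficient of $\rho^\ve$. If it is not, choose $k\in\Lambda$ with $Q(k)=\infty$ and take $f_0=1+\cos(k\cdot x)$. Then $\rho^\ve(0)=f_0$, while $\rho^\ve(t)\to1$ for every $t>0$. This proves (ii).

Let now $D$ be finite. The gradient of the heat kernel belongs to $L^1((0,T)\times\bb T^d)$, so Lemma~\ref{l:bdd} yields
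\begin{equation}\label{red}
\varlimsup_{\ve\to0}\big\|J[S(f_0^\ve\wedge M)]+D\nabla\rho\big\|\le C\mu_M,
\end{equation}
with $C$ independent of $M$. Note also that, for $M\ge1$,
\begin{equation}\label{tail}
\Ent(r^\ve_M)\le m\big(f_0^\ve\log f_0^\ve\,\id_{\{f_0^\ve>M\}}\big)-m(r^\ve_M)\log m(r^\ve_M).
\end{equation}
Under the hypotheses of (iii), the right hand side is bounded in $\ve$ and $M$, and the velocity marginal of $S_tr^\ve_M$ is at most $C$. With $W$ as in \eqref{WF}, for every $R>0$,
\[
m(WS_tr^\ve_M)\le R\,m(r^\ve_M)+C\pi(W\id_{\{W>R\}}).
\]
By Lemma~\ref{l:cur}, $\lim_M\varlimsup_\ve\|J[Sr^\ve_M]\|=0$, and (iii) follows from \eqref{red}.
\end{proof}

\section{Convergence of the current}

In this section we assume that $|b|$ has an exponential moment, that is, $\pi(e^{\gamma|b|})<\infty$ for some $\gamma>0$. This is the condition for the current to be defined for all data of finite entropy. By \eqref{ei},
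\begin{equation}\label{triv}
m(|b|S_tr)\le C\mc N(r).
\end{equation}
A \emph{sequence of data} is a sequence of probability densities $f_0^\ve$ with bounded entropy such that $\rho_0^\ve\to\rho_0$ in $\mc P(\bb T^d)$. It is \emph{well prepared} if $\mc H(f_0^\ve)\to\mc H(\rho_0)$. The conclusion of \cite[Theorem 3.3]{BBB} is the following property.

\begin{definition}\label{d:edl}
The \emph{entropic diffusive limit} holds if, for every well prepared sequence of data, $\rho^\ve$ converges in $C([0,T];\mc P(\bb T^d))$ and $j^\ve$ converges weakly* as a measure on $[0,T]\times\bb T^d$, to the density and the current of a heat flow.
\end{definition}

The chain of the collisions has transition operator $K=\lambda^{-1}G$ and is reversible with respect to $\tilde\pi=\lambda\pi/\pi(\lambda)$. We consider two conditions on it. They are Assumptions 3.1(iv) and 3.2(ii) of \cite{BBB}.
\begin{itemize}
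\item[(SG)] \emph{Spectral gap:} $\Var_{\tilde\pi}(h)\le C\mc D(h)$ for all bounded $h$.
\item[(UE)] \emph{Uniform ergodicity:} for each bounded $g$ with $\tilde\pi(g)=0$ the equation $(1-K)\chi=g$ has a solution with $\tilde\pi(\chi)=0$ and $\|\chi\|_\infty\le C\|g\|_\infty$.
\end{itemize}

\begin{theorem}\label{t:main}$\phantom{i}$
\begin{itemize}
\item[(i)] For every kernel, the entropic diffusive limit implies \eqref{N}.
\item[(ii)] Under {\rm(UE)}, the entropic diffusive limit holds if and only if \eqref{N} holds.
\item[(iii)] Under {\rm(SG)}, it holds if $|b|^2/\lambda$ has an exponential moment.
\item[(iv)] It holds if $b=-\mc L\xi$ with $\xi$ bounded and $\lambda$ has an exponential moment.
\end{itemize}
Whenever it holds, $D$ is finite and $\|j^\ve+D\nabla\rho\|\to0$ for every sequence of data such that $\{f_0^\ve\log f_0^\ve\}$ is uniformly integrable. This includes the well prepared sequences. If in {\rm(iii)} or {\rm(iv)} all the exponential moments are finite, then $\|j^\ve+D\nabla\rho\|\to0$ for every sequence of data.
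\end{theorem}

We first reduce the entropic diffusive limit to a single estimate. Necessity is then obtained by applying this estimate to homogeneous data on all time scales. For sufficiency in (ii), we stop the particle at a collision that thermalizes its velocity, and we estimate separately the current carried before and after.

\begin{lemma}\label{l:equiv}
The entropic diffusive limit holds if and only if $D$ is finite and
\begin{equation}\label{B}
\|J[Sr]\|\le C\mc N(r)\qquad\text{for all }r\ge0,\ \ve\in(0,1].
\end{equation}
In that case $\|j^\ve+D\nabla\rho\|\to0$ for every sequence of data such that $\{f_0^\ve\log f_0^\ve\}$ is uniformly integrable, and well prepared sequences have this property.
\end{lemma}

\begin{proof}
If the entropic diffusive limit holds, $D$ is finite by Theorem~\ref{t:dens}(ii). Suppose that \eqref{B} fails. Then there are $\ve_n$ and probability densities $g_n$ of finite entropy such that, for $\ve=\ve_n$, $\|J[Sg_n]\|\ge n^2\mc N(g_n)$. By \eqref{triv}, $\ve_n\to0$. Set
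\[
\alpha_n=\frac1{n\mc N(g_n)},\qquad f_0^{\ve_n}=1-\alpha_n+\alpha_ng_n.
\]
By convexity $\mc H(f_0^{\ve_n})\le1/n$, so the sequence is well prepared with $\rho_0=1$. But $\|j^{\ve_n}\|\ge n$, whereas a weakly* convergent sequence of measures is bounded.

Conversely, let $D$ be finite and let \eqref{B} hold. If $\{f_0^\ve\log f_0^\ve\}$ is uniformly integrable, \eqref{tail} gives $\lim_M\varlimsup_\ve\mc N(r^\ve_M)=0$. Then $\|j^\ve+D\nabla\rho\|\to0$ by \eqref{red} and \eqref{B}, while $\rho^\ve$ converges by Theorem~\ref{t:dens}.

Finally, let the data be well prepared. Let $\beta_M$ be the convex $C^1$ function on $(0,\infty)$ that equals $u\log u$ for $u\le M$ and is affine for $u\ge M$. By Jensen's inequality and lower semicontinuity, $\varliminf_\ve m(\beta_M(f_0^\ve))\ge m(\beta_M(\rho_0))$, and the right hand side increases to $\mc H(\rho_0)$. Thus
\[
\lim_{M\to\infty}\varlimsup_{\ve\to0}\,m\big(f_0^\ve\log f_0^\ve-\beta_M(f_0^\ve)\big)=0.
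\]
The integrand is nonnegative. If $M\ge e^2$ and $u\ge M^2$, then $u\log u-\beta_M(u)=u\log(u/M)-u+M\ge\frac14u\log u$. Uniform integrability follows.
\end{proof}

Below we use the convex increasing function $\Phi(u)=u\log(1+u)$. For a probability density $g$ we have $m(\Phi(g))\le\mc N(g)$. Since $\Phi(0)=0$, Jensen's inequality $\Phi(Rg)\le R\Phi(g)$ holds for every positive operator $R$ with $R1\le1$.

\begin{lemma}\label{l:nec}
The bound \eqref{B} implies the second condition in \eqref{N}.
\end{lemma}

\begin{proof}
Let $A_t=t^{-1}\int_0^t\!\de s\,P_s$. If $r=r(v)$ and $t=T/\ve^2$, the integral of $J[Sr]$ over $(0,T)\times\bb T^d$ is $\sqrt{Tt}\,\pi(bA_tr)$. Using \eqref{B} for $t\ge T$ and \eqref{triv} for $t\le T$, we get
\begin{equation}\label{hom}
|\pi(bA_tr)|\le C\,t^{-1/2}\mc N(r)\qquad\text{for all }t>0.
\end{equation}

Fix $z>0$ and a bounded probability density $g(v)$ supported in $\{\lambda\le z\}$. Set $s_n=2^{-n}/z$. We have $A_s-A_{2s}=\frac12A_s(1-P_s)$, and $A_sg\to g$ boundedly and in $L^1(\pi)$ as $s\to0$. Therefore
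\begin{equation}\label{dya}
\pi(bg)=\pi(bA_{s_0}g)+\frac12\sum_{n\ge1}\pi\big(bA_{s_n}(g-P_{s_n}g)\big).
\end{equation}
By \eqref{duh}, $P_s=e^{-s\lambda}+R_s$, where $R_s$ is positive and symmetric and $R_s1=1-e^{-s\lambda}$. For $s=s_n$ we thus have $g-P_sg=r_1-r_2$, with $r_1=(1-e^{-s\lambda})g$ and $r_2=R_sg$. On the support of $g$, $1-e^{-s\lambda}\le2^{-n}$. Hence, for $i=1,2$,
\[
\pi(r_i)\le2^{-n},\qquad \pi(\Phi(r_i))\le\pi\big((1-e^{-s\lambda})\Phi(g)\big)\le2^{-n}\mc N(g),
\]
where for $r_2$ we used Jensen's inequality and the symmetry of $R_s$. Since $\mc N(r)\le\pi(\Phi(r))+\mu\log(e/\mu)$ with $\mu=\pi(r)$, we obtain $\mc N(r_i)\le Cn2^{-n}\mc N(g)$. Now \eqref{hom} and \eqref{dya} give
\begin{equation}\label{slow}
|\pi(bg)|\le C\sqrt z\,\mc N(g)\Big(1+\sum_{n\ge1}n2^{-n/2}\Big)=C_1\sqrt z\,\big(1+\mc H(g)\big),
\end{equation}
with $C_1$ independent of $z$ and $g$.

The $2d$ sets $\{\pm b_l\ge|b|/\sqrt d\}$ cover $\mc V$. Let $B$ be the intersection of one of them with $\{\lambda\le z,\ |b|\le L\}$, and suppose that $\pi(B)>0$. Put $\gamma=1/(C_1\sqrt d)$ and $g=I^{-1}e^{\gamma|b|/\sqrt z}\id_B$, where $I$ is the normalization. By \eqref{slow},
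\[
\mc H(g)+\log I=\gamma z^{-1/2}\pi(|b|g)\le1+\mc H(g),
\]
so $I\le e$. Letting $L\to\infty$, the supremum in \eqref{N} is at most $2de$.
\end{proof}

\begin{lemma}\label{l:sg}
Condition {\rm(UE)} implies {\rm(SG)}. If {\rm(SG)} holds and $\pi(|b|^2/\lambda)<\infty$, then $D$ is finite and $C(1+|b|^2/\lambda)$ is a weight for $C$ large enough.
\end{lemma}

\begin{proof}
Under (UE), the inverse of $1-K$ on centered functions is bounded on $L^\infty(\tilde\pi)$. It is symmetric, so it is bounded on $L^1(\tilde\pi)$ and, by interpolation, on $L^2(\tilde\pi)$. Since $\pi(\lambda[(1-K)h]^2)\le2\mc D(h)$, (SG) follows.

Assume (SG). Fix $B=\{\lambda\le L\}$ with $\tilde\pi(B)>0$, and for bounded $u$ set $\bar u=\tilde\pi(u\id_B)/\tilde\pi(B)$. Then $\bar u^2\le C\pi(u^2)$ and $|\bar u-\tilde\pi(u)|^2\le C\Var_{\tilde\pi}(u)$. The latter gives $\pi(\lambda(u-\bar u)^2)\le C\mc D(u)$. As $b$ is centered,
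\[
|\pi(bu)|^2=|\pi(b(u-\bar u))|^2\le C\pi(|b|^2/\lambda)\,\mc D(u),
\]
so $D$ is finite. In the same way,
\[
|\pi(bu^2)|^2=\big|\pi\big(b(u-\bar u)(u+\bar u)\big)\big|^2\le C\mc D(u)\,\pi\Big(\frac{|b|^2}{\lambda}(u^2+\bar u^2)\Big),
\]
which yields \eqref{W}.
\end{proof}

We now split the collisions, in the spirit of \cite{Nu}. Fix a kernel $\sigma_*$, not necessarily symmetric, such that
\begin{equation}\label{split}
0\le\sigma_*\le\sigma,\qquad \sigma_*(v,v')\le C_*\lambda_*(v),\qquad\pi(\lambda_*)>0,
\end{equation}
where $\lambda_*(v)=\int\!\pi(\de v')\sigma_*(v,v')$. Such a kernel always exists. Take $\sigma_*=\sigma\wedge1$ for those $v$ with $\int\!\pi(\de v')\,(\sigma\wedge1)\ge1/C_*$, and $\sigma_*=0$ for the others, with $C_*$ large. Mark each collision $v\to v'$ with probability $\sigma_*/\sigma$, and let $S_t^*r\le S_tr$ be the density of the particles that have had no marked collision up to time $t$. Equivalently, $S^*$ is defined by \eqref{duh} with $G$ replaced by $G-G_*$, where $G_*g(v')=\int\!\pi(\de v)\sigma_*(v,v')g(v)$.

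\begin{lemma}\label{l:post}
If $D$ is finite, then $\|J[(S-S^*)r]\|^2\le C\,m(r)\,\mc N(r)$ for all $r\ge0$.
\end{lemma}

\begin{proof}
Run the rescaled velocity process $V$ with $V_0$ distributed as $\pi$. Let $\tau$ be the time of the first marked collision and $Y=\ve^{-1}\int_0^\tau\!\de s\,b(V_s)$. Given the history before $\tau$, the new velocity has density $p=\sigma_*(V_{\tau-},\cdot)/\lambda_*(V_{\tau-})\le C_*$. By the strong Markov property,
\[
(S_t-S_t^*)r=\bb E\big[\id_{\{\tau\le t\}}S_{t-\tau}q\big],\qquad q(x,v)=r(x-Y,V_0)\,p(v).
\]
Set $n(v)=\int\!\de x\,r$ and $\eta(v)=\int\!\de x\,r\log(r/n(v))$. Then $\pi(n)=m(r)$ and $\pi(\eta)=\Ent(r)-\Ent(n)\le\Ent(r)$. The random datum $q$ satisfies $\Ent(q)\le\eta(V_0)+n(V_0)\log C_*$. Its velocity marginal is at most $C_*n(V_0)$, and so is that of $S_tq$. By Lemma~\ref{l:cur} with the weight \eqref{WF},
\[
\|J[Sq]\|^2\le C\,n(V_0)\big(\eta(V_0)+n(V_0)\big).
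\]
Since $\|J[(S-S^*)r]\|\le\bb E\|J[Sq]\|$, we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l:pre}
If {\rm(UE)} and \eqref{N} hold, then $\|J[S^*r]\|\le C\mc N(r)$ for all $r\ge0$.
\end{lemma}

\begin{proof}
We first bound the number of collisions before the first marked one. We claim that
\begin{equation}\label{count}
\ve^{-2}\int_0^\infty\!\de t\;m(\lambda S_t^*\psi)\le C\,m(\psi)\qquad\text{for all }\psi\ge0.
\end{equation}
By monotone convergence we may take $\psi$ bounded. The velocity marginal $n_t$ of $S_t^*\psi$ is then bounded and solves $\ve^2\partial_tn=\mc Ln-G_*n$. Integrating in $v$ gives $\ve^{-2}\int_0^\infty\!\de t\,\pi(\lambda_*n_t)\le m(\psi)$. Let $c=\pi(\lambda_*)/\pi(\lambda)>0$. By (UE) with $g=\lambda_*/\lambda-c$, there is a bounded $\chi$ such that $\mc L\chi=c\lambda-\lambda_*$. Hence
\[
c\,\pi(\lambda n_t)=\ve^2\frac{\de}{\de t}\pi(\chi n_t)+\pi(\lambda_*n_t)+\pi(\chi G_*n_t).
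\]
The last term is at most $\|\chi\|_\infty\pi(\lambda_*n_t)$, and \eqref{count} follows by integrating in time.

Set $z_l=2^l\ve^2$, $B_0=\{\lambda\le z_0\}$, and $B_l=\{z_{l-1}<\lambda\le z_l\}$ for $l\ge1$. By \eqref{count}, or by the bound on the mass if $l=0$,
\begin{equation}\label{occ}
\int_0^T\!\de t\;m(\id_{B_l}S_t^*\psi)\le C2^{-l}m(\psi).
\end{equation}
By homogeneity we may assume that $r$ is a probability density. For $u,y\ge0$, Young's inequality gives
\[
uy\le u\log(1+2^lu)+2^{-l}e^y\le\Phi(u)+lu+2^{-l}e^y.
\]
Apply it on $B_l$ with $u=S_t^*r$ and $y=\gamma|b|/\sqrt{z_l}$. We use $\Phi(S_t^*r)\le S_t^*\Phi(r)$, then \eqref{occ} with $\psi=\Phi(r)$ and with $\psi=r$, and finally \eqref{N}. This gives
\[
\int_0^T\!\de t\;m\Big(\id_{B_l}\frac{|b|}{\sqrt{z_l}}\,S_t^*r\Big)\le C2^{-l}\big(\mc N(r)+l\big).
\]
Since $\ve^{-1}=2^{l/2}/\sqrt{z_l}$, it remains to multiply by $2^{l/2}$ and to sum over $l$.
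\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Item (i) follows from Lemmas~\ref{l:equiv} and \ref{l:nec} and from \eqref{low}. If (UE) and \eqref{N} hold, then $D$ is finite by Lemma~\ref{l:sg}, and Lemmas~\ref{l:post} and \ref{l:pre} give \eqref{B}. By Lemma~\ref{l:equiv} this proves (ii).

In cases (iii) and (iv), $D$ is finite and there is a weight $W$ with an exponential moment. In (iii) this is Lemma~\ref{l:sg}. In (iv) the weight \eqref{WF} is at most $8\|\xi\|_\infty^2\lambda$. By Lemma~\ref{l:cur} and \eqref{ei},
\[
\|J[Sr]\|^2\le\frac T{4\gamma}\Ent(r)\Big[\Ent(r)+m(r)\log\pi(e^{\gamma W})\Big],
\]
which implies \eqref{B}. Suppose that $W$ has all exponential moments, and take any sequence of data. By \eqref{tail}, the same estimate gives $\varlimsup_M\varlimsup_\ve\|J[Sr^\ve_M]\|^2\le C/\gamma$ for every $\gamma>0$, and we conclude by \eqref{red}. The remaining statements are contained in Lemma~\ref{l:equiv}.
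\end{proof}

When every collision thermalizes the velocity, we can identify the defect in Fick's law for each sequence of data. It is the current of the particles that have not yet collided.

\begin{proposition}\label{p:free}
Assume that $D$ is finite and $\sigma(v,v')\le C\lambda(v)$. Then, for every sequence of data,
\[
\big\|j^\ve-J[Uf_0^\ve]+D\nabla\rho\big\|\to0.
\]
\end{proposition}

\begin{proof}
In \eqref{split} we can take $\sigma_*=\sigma$, so that $S^*=U$. We have
\begin{equation}\label{theta}
\|J[Ur]\|\le m(\vartheta_\ve r),\qquad\vartheta_\ve=|b|\min\{T/\ve,\ \ve/\lambda\}\le\sqrt T\,|b|/\sqrt\lambda.
\end{equation}
By \eqref{low} and dominated convergence, $\pi(\vartheta_\ve)\to0$, so $\|J[U(f_0^\ve\wedge M)]\|\to0$ for each $M$. By Lemma~\ref{l:post} and \eqref{tail}, $\lim_M\varlimsup_\ve\|J[(S-U)r^\ve_M]\|=0$. We conclude by \eqref{red}.
\end{proof}

\section{Specific examples}

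\subsection{Lorentz and Rayleigh gases}
For these models, condition (SG) and the finiteness of all the exponential moments of $|b|$ and $|b|^2/\lambda$ are verified in \cite[Sections 4.1, 4.2]{BBB}. Theorems~\ref{t:dens} and \ref{t:main}(iii) then give the strong convergence of the density and of the current for every sequence of data, well prepared or not. No bound on $(-\mc L)^{-1}b$ is needed.

\subsection{Linear phonon Boltzmann equation}
We consider the unpinned case of the model in \cite[Section 4.3]{BBB}, which originates from \cite{BOS}. Here $\mc V=[-\frac12,\frac12)^d$ with the Lebesgue measure, $d\ge2$, and
\[
\sigma(v,v')=\sum_{l=1}^d\sin^2(\pi v_l)\sin^2(\pi v_l'),\qquad
\lambda(v)=\frac12\sum_{l=1}^d\sin^2(\pi v_l),\qquad
b_l(v)=\frac{\sin(2\pi v_l)}{\sqrt{8\lambda(v)}}.
\]
Assumption~\ref{a:1} holds, $|b|\le1$, and $\sigma\le2\lambda$. As $v\to0$ we have $\lambda\sim\pi^2|v|^2/2$ and $b-v/|v|\to0$. If $d=2$, then $Q(k)=\infty$ for all $k\ne0$ by \eqref{low}, and $f^\ve(t)\to1$. The appropriate scaling is then the anomalous one studied in \cite{Ba}. If $d\ge3$, then $|b|^2/\lambda$ is integrable. Since $G$ annihilates odd functions, $\xi=b/\lambda$ solves $-\mc L\xi=b$, and $D=\int\!\de v\,b\otimes b/\lambda$ is finite.

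\begin{proposition}\label{p:ph}
Let $d\ge3$ and let $f_0$ be a probability density.
\begin{itemize}
\item[(i)] For each $t>0$, $f^\ve(t)$ converges in $L^1(m)$ to the solution of the heat equation.
\item[(ii)] If $\mc H(f_0)<\infty$ and $\int\!\de x\,f_0\in L^{d/(d-1)}(\mc V)$, then $\|j^\ve+D\nabla\rho\|\to0$.
\item[(iii)] If $f_0$ is proportional to $|v|^{-a}\id_{\{v_1>0\}}$ with $d-1\le a<d$, then $\rho^\ve=1$, while for some $c>0$ and all $t>0$
\[
\ve^{a+1-d}\,j^\ve(t)\to c\,t^{-(d-a)/2}e_1.
\]
In particular, for each $p<d/(d-1)$ there is a datum in $L^p(m)$ for which $\int_0^T\!\de t\,j^\ve_1(t)\to\infty$.
\item[(iv)] The entropic diffusive limit does not hold.
\end{itemize}
\end{proposition}

\begin{proof}
Item (i) is Theorem~\ref{t:dens}. In \eqref{theta} we have $\vartheta_\ve\le C\min\{1/\ve,\ve/|v|^2\}$. Thus $\vartheta_\ve$ is bounded in $L^d(\mc V)$ and vanishes a.e., so it converges weakly to zero in $L^d(\mc V)$. Then (ii) follows from Proposition~\ref{p:free}.

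As $b$ is odd, $P_tb=e^{-t\lambda}b$. For the datum in (iii), $j^\ve(t)=\ve^{-1}\int\!\de v\,f_0\,b\,e^{-t\lambda/\ve^2}$. With the change of variables $v=\ve y$, dominated convergence gives
\[
\ve^{a+1-d}j^\ve(t)\to C\int_{\{y_1>0\}}\!\de y\;\frac y{|y|^{a+1}}\,e^{-t\pi^2|y|^2/2},
\]
which is the stated limit. Since $j_1^\ve\ge0$, Fatou's lemma shows that the time integral diverges when $a>d-1$. The datum is in $L^p$ if $a<d/p$.

Finally, for small $z$ the integral in \eqref{N} is at least $cz^{d/2}e^{\gamma/(2\sqrt z)}$. Hence (iv) follows from Theorem~\ref{t:main}(i).
\end{proof}

At the critical exponent $a=d-1$ the current has a finite limit, of order $t^{-1/2}$, although the density is constant.

\subsection{A birth and death model}
This example shows that (UE) cannot be weakened to (SG) in Theorem~\ref{t:main}(ii), and that item (iii) is optimal. Let $d=2$, $\mc V=\{0,1,2,\dots\}\times\{-1,1\}$ and $\pi(n,s)=2^{-n-2}$. The level $n$ increases by one at rate $1$ and, if positive, decreases by one at rate $2$. Independently, the sign $s$ is resampled uniformly at rate $1$. This process is reversible. It has a spectral gap, being the product of a stable M/M/1 queue and a two-state chain. Since $3/2\le\lambda\le7/2$, (SG) holds. Fix $a\in(1/2,1)$ and let
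\[
b(n,s)=s\,\big(n^a,\ 2^{-n}\big).
\]
For $p<1/a$ the function $(|b|/\sqrt\lambda)^p$ has all exponential moments. In particular \eqref{N} holds.

\begin{proposition}\label{p:bd}
In this model $\|j^\ve\|\to0$ for every spatially homogeneous sequence of data, but the entropic diffusive limit does not hold. It does hold for the kernel $\lambda(v)\lambda(v')/\pi(\lambda)$, which has the same $\pi$, $b$ and $\lambda$.
\end{proposition}

\begin{proof}
For the second kernel $Kg=\tilde\pi(g)$, so Theorem~\ref{t:main}(ii) applies. For the first, $|P_tb(n,s)|\le e^{-t}(1+n+t)$. By \eqref{ei}, $\|J[Sg]\|\le C\ve\mc N(g)$ whenever $g=g(v)$.

It remains to disprove \eqref{B}. The idea is that the second coordinate of the position records the present sign. Let $N=\lceil12T\ve^{-2}\rceil$. Let $g$ be the probability density under which $n=N$, while $s$, $x_1$ and $x_2$ are independent and uniform on $\{-1,1\}$, $\bb T$ and $[-\ve2^{-N},\ve2^{-N}]$ respectively. Then $\mc N(g)\le CN$. At the microscopic time $u=t/\ve^2$, the second coordinate is $\ve Y_u$ modulo $1$, where
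\[
Y_u=Y_0+\int_0^u\!\de r\;s_r2^{-n_r},\qquad |Y_0|\le2^{-N}.
\]
Let $w$ be the periodic extension of the sign function on $[-\frac12,\frac12)$. Then
\begin{equation}\label{test}
\ve\int\!\de x\,\big|J[Sg](t,x)\big|\ge\bb E\big[s_u\,n_u^a\,w(\ve Y_u)\big].
\end{equation}

Couple $n$ with a random walk $\bar n$ on $\bb Z$ that has the same rates and no boundary. Let $\Omega$ be the event that $\bar n$ makes at most $N/2$ jumps up to time $T/\ve^2$. The number of jumps is Poisson with mean at most $N/4$. Hence $\bb P(\Omega^c)$ and $\bb E[n_u^a\id_{\Omega^c}]$ vanish as $\ve\to0$, uniformly in $u\le T/\ve^2$. On $\Omega$ we have $n=\bar n\ge N/2$ and, for small $\ve$, $w(\ve Y_u)=\sgn Y_u$.

Let $\tau$ be the last resampling time before $u$, with $\tau=0$ if there is none. Then $Y_u=Y_\tau+s_uA$, where $A=\int_\tau^u\!\de r\,2^{-n_r}$. The sign $s_u$ is uniform and independent of $\tau$, $Y_\tau$ and the paths of $n$ and $\bar n$. Averaging $s_u\sgn Y_u$ over $s_u$ gives
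\[
\tfrac12\big[\sgn(Y_\tau+A)-\sgn(Y_\tau-A)\big]\ge\id_{\{|Y_\tau|<A\}}.
\]
The reversed walk $\hat n_r=\bar n_{u-r}-\bar n_u$ has drift $+1$. We extend it to all $r\ge0$. By the law of large numbers there is $R$, independent of $\ve$ and $u$, such that with probability at least $1/2$
\[
\int_0^R\!\de r\,2^{-\hat n_r}>\int_R^\infty\!\de r\,2^{-\hat n_r}+\sup_{r\ge R}2^{-\hat n_r}.
\]
Let $u\ge R$. On $\Omega$, this event together with $\{u-\tau\ge R\}$ implies $|Y_\tau|<A$. The event $\{u-\tau\ge R\}$ is independent of the walk and has probability $e^{-R}$. Therefore, for small $\ve$, the right hand side of \eqref{test} is at least $cN^a$ for all $u\in[R,T/\ve^2]$. We conclude that
\[
\frac{\|J[Sg]\|}{\mc N(g)}\ge c\,\ve^{-1}N^{a-1}\ge c'\ve^{1-2a}\to\infty,
\]
and Lemma~\ref{l:equiv} completes the proof.
\end{proof}

Since $a$ can be taken arbitrarily close to $1/2$, in Theorem~\ref{t:main}(iii) the function $|b|^2/\lambda$ cannot be replaced by $(|b|/\sqrt\lambda)^p$ for any $p<2$.

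\appendix
\section{Energy and entropy balance}\label{app}

We prove Lemma~\ref{l:sol}. The series defining $S_tf_0$ has nonnegative terms, and its sum is the minimal nonnegative solution of \eqref{duh}. Constants solve \eqref{duh}, so $0\le f_0\le M$ implies $0\le f\le M$. In this case $|\mc Lf|\le M\lambda$ is integrable. Equation \eqref{duh} then says that, for a.e.\ $(x,v)$, the map $t\mapsto f(t,x+tb(v)/\ve,v)$ is absolutely continuous, with derivative $\ve^{-2}\mc Lf$ evaluated at the same point. As $b\in L^1(\pi)$, this gives the weak formulation. By the chain rule, the translation invariance of $\de x$ and the symmetry of $\sigma$, for each $\beta\in C^1([0,M])$,
\[
m\big(\beta(f(t))\big)+\frac1{\ve^2}\int_s^t\!\de u\!\int\!\de x\;\nu\big(\delta\beta'(f)\,\delta f\big)=m\big(\beta(f(s))\big).
\]
The choice $\beta(u)=u$ gives the conservation of mass, and hence $S_t1=1$. The choice $\beta(u)=u^2$ gives \eqref{en}. Next take $\beta(u)=(u+\kappa)\log(u+\kappa)$, use $(p-q)\log(p/q)\ge4(\sqrt p-\sqrt q)^2$, and let $\kappa\to0$. By Fatou's lemma and $\Ent(f(T))\ge0$ we get \eqref{ent}.

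Mass conservation extends to integrable data by monotone convergence, and the monotonicity of $\Ent$ is then Jensen's inequality. Integrating the series in $x$ gives the series that defines $P_{t/\ve^2}$, each term of which is a symmetric operator.

Finally, under the hypotheses of \cite[Theorem 2.6]{BBB}, the solution constructed there is a nonnegative weak solution of \eqref{BE} with $\lambda f$ and $|b|f$ integrable. It therefore satisfies \eqref{duh} and dominates the minimal solution. Since the two have the same mass, they coincide.

\end{document}
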